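\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}
\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\cc{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\fS{{\mathfrak S}}
\def\cO{{\cal O}}
\def\cE{{\cal E}}
\def\cV{{\cal V}}
\def\cX{{\cal X}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\dd{{\rm d}}
\def\ac{{\rm ac}}
\def\pp{{\rm pp}}
\def\sing{{\rm sing}}
\def\GC{{\rm GC}}
\def\AN{{\rm AN}}
\def\sig{\langle\sigma\rangle_+}
\def\qed{\hfill$\Box$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

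\begin{document}
\title{Entropic fluctuations in XY chains\\ without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
Jak\v si\'c, Landon and Pillet computed the large time limits of the entropic functionals of an
isotropic XY chain whose two halves start at different temperatures. They assumed that the
associated Jacobi matrix has purely absolutely continuous spectrum. We remove this assumption,
together with isotropy. For arbitrary bounded couplings and magnetic fields, the Evans-Searles,
Gallavotti-Cohen, full counting statistics, variational and interpolating functionals converge to
explicit integrals over the transmission eigenvalues. Out of equilibrium, the limits coincide if and
only if all these eigenvalues are $0$ or $1$. All non-equilibrium steady states (NESS) obey the
Landauer-B\"uttiker formula and the same large deviation principle. We also identify the parts of the
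theory that do need an assumption. A generic magnetic field yields uncountably many NESS, which
settles negatively the problem of convergence to a steady state in the presence of singular
continuous spectrum. The limits can be approached arbitrarily slowly. The steady state central limit
theorem is insensitive to singular continuous spectrum, but can be destroyed by eigenvalues.}

\section{Introduction}

Two semi-infinite XY chains, prepared at different temperatures and then joined, form one of the few
Hamiltonian systems for which non-equilibrium quantum statistical mechanics can be worked out in
full. The steady state of the homogeneous chain was constructed in \cite{AH,AP}. Jak\v si\'c, Landon
and Pillet \cite{JLP} studied the fluctuations of entropy production in inhomogeneous isotropic
chains. Their main result, \cite[Theorem 1.6]{JLP}, expresses the large time limits of the entropic
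functionals of \cite{JOPP} through the scattering data of a Jacobi matrix, and shows that these
limits agree precisely when the matrix is reflectionless. Related results can be found in
\cite{La,JOPP,BP}, and the present state of the general theory in \cite{BBJPP1,BBJPP2}.

The theorem of \cite{JLP} requires purely absolutely continuous spectrum. This is a severe
restriction: for a generic bounded magnetic field the spectrum is purely singular continuous
\cite{Si1}. For mean currents, eigenvalues can be handled by time averaging \cite{AJPP}, and the
singular spectrum of the {\em decoupled} one-particle Hamiltonian is harmless \cite{CNWZ}. These
works still exclude singular continuous spectrum of the coupled Hamiltonian. Convergence to a steady
state without this exclusion is listed as open in \cite{JLP,BJP}, and \cite{BJP} points out the same
gap for the Landauer-B\"uttiker formula. We are not aware of later work that closes either gap.

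Here we compute the limiting functionals of every XY chain with bounded coefficients, isotropic or
not. We also show that the time averaged state need not converge, so that the proof cannot proceed by
constructing the steady state. It rests instead on a trace norm estimate: the singular subspace
contributes only $o(t)$ to the entropy produced in time $t$. The estimate comes from the Weyl-von
Neumann construction for operators with singular spectrum, as used by Carey and Pincus \cite{CP} and
in Voiculescu's theory of quasicentral approximate units \cite{Vo}. The result of \cite{CP} was
applied to the decoupled Hamiltonian in \cite{CNWZ}; we apply the construction to the coupled
dynamics. On the absolutely continuous subspace we follow the time rescaling argument of
\cite{JOPP,JLP}.

Sections \ref{sec-conf}--\ref{sec-scat} set up the model and its scattering data.
Sections \ref{sec-ness} and \ref{sec-main} contain the results on currents and on fluctuations,
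and Section \ref{sec-rem} compares them with earlier work. The counterexamples are stated in
Section \ref{sec-ex}. All proofs are collected in Section \ref{sec-proofs}.

\subsection{The confined chain}\label{sec-conf}

Let $J^{(1)}_x$, $J^{(2)}_x$, $\lambda_x$, $x\in\zz$, be bounded real sequences. Nothing else is
assumed about them. With $\sigma_x^{(i)}$ the Pauli matrices at site $x$, the Hamiltonian of a finite
interval $\Lambda\subset\zz$ is
\[
H_\Lambda=\frac12\sum_{x,x+1\in\Lambda}\left(J_x^{(1)}\sigma_x^{(1)}\sigma_{x+1}^{(1)}
+J_x^{(2)}\sigma_x^{(2)}\sigma_{x+1}^{(2)}\right)+\frac12\sum_{x\in\Lambda}\lambda_x\sigma_x^{(3)}.
\]
We call the chain {\em isotropic} if $J_x^{(1)}=J_x^{(2)}=J_x\neq0$ for all $x$. This is the case
considered in \cite{JLP}.

Fix $M\ge2$ and put $H=H_{[-M,M]}$, $H_l=H_{[-M,0]}$, $H_r=H_{[1,M]}$. Given $\beta_l,\beta_r>0$, the
dynamics and the initial state are
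\[
\tau^t(A)=\e^{\ii tH}A\e^{-\ii tH},\qquad
\omega=\frac{\e^{-\beta_lH_l-\beta_rH_r}}{\tr\e^{-\beta_lH_l-\beta_rH_r}}.
\]
States are identified with density matrices, and $\omega_t=\omega\circ\tau^t$. The heat fluxes, the
entropy production and its time average are
\[
\Phi_{l/r}=-\ii[H,H_{l/r}],\qquad \sigma=-\beta_l\Phi_l-\beta_r\Phi_r,\qquad
\Sigma^t=\frac1t\int_0^t\tau^u(\sigma)\,\dd u .
\]
For $\alpha\in\rr$ let
\[
e_{p,t}(\alpha)=\begin{cases}
\log\tr\left[\left(\omega^{(1-\alpha)/p}\omega_{-t}^{2\alpha/p}\omega^{(1-\alpha)/p}\right)^{p/2}\right]
&\text{if }0<p<\infty,\\[2mm]
\log\tr\e^{(1-\alpha)\log\omega+\alpha\log\omega_{-t}}&\text{if }p=\infty.
\end{cases}
\]
These functionals are even in $t$, because $H$ and $\omega$ are real matrices. The case $p=\infty$ is
the variational functional. For $p=2$ one has
\begin{equation}\label{fcs}
e_{2,t}(\alpha)=\log\int\e^{-\alpha t\phi}\,\dd\PP_t(\phi),
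\end{equation}
where the full counting statistics $\PP_t$ is the law of the increment per unit time of
$-\log\omega$ between measurements at times $0$ and $t$; see \cite{JOPP,JLP}. We shall also use the
cocycle $U_t(\alpha)=\omega_{-t}^\alpha\omega^{-\alpha}$.

\subsection{Thermodynamic limit}

Let $\cO$ be the quasi-local $C^*$-algebra of the chain on $\zz$. It is standard \cite{BR} that, as
$M\to\infty$, the dynamics converges strongly and the initial state converges weakly$^*$. We keep the
symbols $\tau^t$, $\omega$, $\Sigma^t$ for the limits.

\begin{proposition}\label{prop-td}
As $M\to\infty$, $e_{p,t}(\alpha)$ converges to a finite limit, $U_t(\alpha)$ converges in norm to an
invertible element of $\cO$, and $\PP_t$ converges weakly to a probability measure. Relation
\eqref{fcs} holds for the limits.
\end{proposition}

For the rest of the introduction all symbols refer to the infinite chain. Following Ruelle \cite{Ru},
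a {\em NESS} is a weak$^*$ limit point of $L^{-1}\int_0^L\omega_u\,\dd u$ as $L\to\infty$. There is
at least one, and each is $\tau$-invariant. Let $\fS$ be the weak$^*$ closed convex hull of
$\{\omega_u\,|\,u\ge0\}$. It contains $\omega$ and every NESS. For $\nu\in\fS$ we denote by
$\PP_{\nu,t}$ the spectral measure of $\Sigma^t$ in the state $\nu$, and set
\[
\GC_{\nu,t}(\alpha)=\log\nu\big(\e^{-\alpha t\Sigma^t}\big),\qquad
\AN_{\nu,t}(\alpha)=\log\nu\big(U_t(\alpha/2)^*U_t(\alpha/2)\big).
\]
The first is the Evans-Searles functional if $\nu=\omega$, and the Gallavotti-Cohen functional if
$\nu$ is a NESS. The second is the ancilla state tomography functional of \cite{BBJPP1}.

\subsection{Scattering theory preliminaries}\label{sec-scat}

The one-particle Hamiltonian of the chain is the block Jacobi matrix on $\fh=\ell^2(\zz)\otimes\cc^2$
given by
\[
(h\psi)(x)=A_x\psi(x+1)+\lambda_x\sigma^{(2)}\psi(x)+A_{x-1}^*\psi(x-1),\qquad
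A_x=\begin{bmatrix}0&-\ii J_x^{(2)}\\ \ii J_x^{(1)}&0\end{bmatrix}.
\]
Let $h_l$, $h_r$ be its compressions to $x\le0$ and $x\ge1$, and $h_0=h_l\oplus h_r$. Then $v=h-h_0$
has finite rank. We write $P_\ac$, $P_{\rm sc}$, $P_\pp$ for the projections on the absolutely
continuous, singular continuous and pure point subspaces of $h$, and $P_\sing=1-P_\ac$. By the
Kato-Rosenblum theorem \cite{Y}, the wave operators
\[
w_\pm=\slim_{t\to\pm\infty}\e^{\ii th}\e^{-\ii th_0}\big|_{\fh_\ac(h_0)}
\]
exist and map $\fh_\ac(h_0)$ unitarily onto $\fh_\ac(h)$. In a spectral representation
$\fh_\ac(h_0)=\int^\oplus\fh_l(E)\oplus\fh_r(E)\,\dd E$, the scattering operator $s=w_+^*w_-$ acts by
unitaries $s(E)$.

On the orthogonal complement of the $h_0$-cyclic subspace generated by the sites $0$ and $1$ we have
$h=h_0$. Hence $s(E)$ is the identity outside the sum of a subspace of $\fh_l(E)$ and a subspace of
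$\fh_r(E)$, each of dimension at most two. Let $s_{rl}(E):\fh_l(E)\to\fh_r(E)$ be the off-diagonal
block of $s(E)$. The {\em transmission eigenvalues} are the eigenvalues of $s_{rl}(E)^*s_{rl}(E)$.
We list the non-zero ones, with multiplicity, as $T_n(E)$, and define a finite measure $\fm$ of
bounded support on $\rr\times\,]0,1]$ by
\[
\int F\,\dd\fm=\int_\rr\sum_nF(E,T_n(E))\,\frac{\dd E}{4\pi}.
\]
The chain is {\em conducting} if $\fm\ne0$, and {\em reflectionless} if $T=1$ holds $\fm$-almost
everywhere.

For an isotropic chain, $h=j\otimes\sigma^{(2)}\cong j\oplus(-j)$, where
\[
(j\psi)(x)=J_x\psi(x+1)+\lambda_x\psi(x)+J_{x-1}\psi(x-1)
\]
is the Jacobi matrix of \cite{JLP}. Let $j_{l/r}$ be its half-line compressions,
$G_{l/r}(z)=\langle\delta_{0/1},(j_{l/r}-z)^{-1}\delta_{0/1}\rangle$, and let $\cE$ be the set where
both $G_{l/r}(E+\ii0)$ have positive imaginary part. By the formula for the scattering matrix of $j$
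in \cite[Section 1.3]{JLP}, for $F$ even in $E$,
\begin{equation}\label{iso}
\int F\,\dd\fm=\int_\cE F(E,T(E))\,\frac{\dd E}{2\pi},\qquad
T(E)=\frac{4J_0^2\im G_l\im G_r}{|1-J_0^2G_lG_r|^2}\,(E+\ii0).
\end{equation}
Thus an isotropic chain is conducting iff $|\cE|>0$, and ``reflectionless'' has the same meaning as in
\cite{JLP}.

\subsection{The large time limit: Steady states}\label{sec-ness}

Let $f_{l/r}(E)=(1+\e^{\beta_{l/r}E})^{-1}$ and define
\[
\langle\Phi_l\rangle_+=-\langle\Phi_r\rangle_+=\int E\,T\,(f_l(E)-f_r(E))\,\dd\fm,\qquad
\sig=(\beta_r-\beta_l)\langle\Phi_l\rangle_+ .
\]
Note that $\sig>0$ iff the chain is conducting and $\beta_l\ne\beta_r$.

\begin{theorem}\label{thm-lb}
For every XY chain the following holds.
\begin{enumerate}
\item Uniformly in $\nu\in\fS$,
\[
\lim_{t\to\infty}\frac1t\int_0^t\nu(\tau^u(\Phi_{l/r}))\,\dd u=\langle\Phi_{l/r}\rangle_+ .
\]
In particular, $\omega_+(\Phi_{l/r})=\langle\Phi_{l/r}\rangle_+$ and $\omega_+(\sigma)=\sig$ for every
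NESS $\omega_+$.
\item $\omega_u(\sigma)=\sig+\Pi(u)+\eta(u)$, where $\eta$ is bounded,
$L^{-1}\int_0^L|\eta(u)|\,\dd u\to0$ as $L\to\infty$, and $\Pi$ is a Bohr almost periodic function of
mean zero which vanishes if $h$ has no eigenvalues.
\end{enumerate}
\end{theorem}

\subsection{The large time limit: Entropic functionals}\label{sec-main}

We use the abbreviations
\[
m=(\beta_l+\beta_r)E/2,\qquad d=(\beta_r-\beta_l)E/2 .
\]
Let $\chi_p(x)=\cosh(2x/p)$ for $p<\infty$ and $\chi_\infty(x)=x^2$. Define $d_p(\alpha)\ge0$ by
\begin{equation}\label{dp}
\chi_p(d_p(\alpha))=(1-T)\chi_p(d)+T\chi_p((1-2\alpha)d),
\end{equation}
and put
\[
C_p(\alpha)=\cosh d_p(\alpha),\qquad
C(\alpha)=\cosh d\,\cosh(2\alpha d\sqrt T)-\sqrt T\,\sinh d\,\sinh(2\alpha d\sqrt T),
\]
\[
e_{p,+}(\alpha)=\int\log\frac{\cosh m+C_p(\alpha)}{\cosh m+\cosh d}\,\dd\fm,\qquad
e_+(\alpha)=\int\log\frac{\cosh m+C(\alpha)}{\cosh m+\cosh d}\,\dd\fm .
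\]
Our main result is the following.

\begin{theorem}\label{thm-main}
For every XY chain the following holds.
\begin{enumerate}
\item For all $\alpha\in\rr$ and $p\in\,]0,\infty]$, and uniformly in $\nu\in\fS$,
\[
\lim_{t\to\infty}\frac{e_{p,t}(\alpha)}t=e_{p,+}(\alpha),\qquad
\lim_{t\to\infty}\frac{\GC_{\nu,t}(\alpha)}t=e_+(\alpha),\qquad
\lim_{t\to\infty}\frac{\AN_{\nu,t}(\alpha)}t=e_{2,+}(\alpha).
\]
The limits vanish identically iff $\sig=0$. In the remaining parts, $\sig>0$.
\item The functions $e_{p,+}$ and $e_+$ are real-analytic and strictly convex. At $\alpha=0$ they
vanish and have derivative $-\sig$. Moreover, $D_+:=e_+''(0)=e_{2,+}''(0)>0$.
\item $e_{p,+}(\alpha)=e_{p,+}(1-\alpha)$, and $e_{p,+}(\alpha)$ is continuous in $p\in\,]0,\infty]$.
\item If the chain is reflectionless, then for all $p$ and $\alpha$,
\[
e_{p,+}(\alpha)=e_+(\alpha)=\int\log\frac{\cosh m+\cosh((1-2\alpha)d)}{\cosh m+\cosh d}\,\dd\fm .
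\]
\item Otherwise $e_+(1)>0$, and $p\mapsto e_{p,+}(\alpha)$ is strictly decreasing for each
$\alpha\notin\{0,1\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\sig>0$.
\begin{enumerate}
\item The family $\PP_t$, and the family $\PP_{\nu,t}$ for any $\nu\in\fS$, satisfy large deviation
principles with speed $t$ and respective rate functions
\[
I_{\rm FCS}(\phi)=-\inf_{\alpha\in\rr}(\alpha\phi+e_{2,+}(\alpha)),\qquad
I_+(\phi)=-\inf_{\alpha\in\rr}(\alpha\phi+e_+(\alpha)).
\]
\item Let $\phi$ have law $\PP_t$ or $\PP_{\omega_u,t}$, and mean $\bar\phi$. As $t\to\infty$, the
variance of $\sqrt t(\phi-\bar\phi)$ tends to $D_+$, and its characteristic function at
$\zeta\in\rr$ tends to $\e^{-D_+\zeta^2/2}$. Both limits are uniform in $u\ge0$.
\end{enumerate}
\end{corollary}

In a NESS, the oscillations $\Pi$ add to the variance. Their contribution is
\[
\cV(t)=\lim_{L\to\infty}\frac1L\int_0^LX_t(u)^2\,\dd u,\qquad X_t(u)=\int_u^{u+t}\Pi(u')\,\dd u'.
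\]
It is negligible under the following condition, which holds in particular if $P_\pp$ has finite rank
and puts no restriction on the continuous spectrum.
\begin{quote}
{\bf (G)} There is an $N$ such that, for each $\Omega>0$, at most $N$ pairs of eigenvalues of $h$,
counted with multiplicity, differ by $\Omega$.
\end{quote}

\begin{theorem}\label{thm-gk}
Let $\sig>0$ and let $\omega_+$ be any NESS. As $t\to\infty$,
\begin{equation}\label{gk}
\frac1t\int_0^t\!\!\int_0^t\omega_+\big((\tau^u(\sigma)-\sig)(\tau^{u'}(\sigma)-\sig)\big)\,\dd u\,\dd u'
=D_++\frac{\cV(t)}t+o(1).
\end{equation}
If {\rm(G)} holds, then $\cV(t)=o(t)$, and the law of $\sqrt t(\Sigma^t-\sig)$ in the state $\omega_+$
converges to the centered Gaussian of variance $D_+$.
\end{theorem}

\subsection{Remarks}\label{sec-rem}

{\bf 1.} For isotropic chains, $e_{p,+}$ and $e_+$ are the integrals of logarithms of determinants
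found in \cite{JLP}, evaluated in terms of $T$; see \eqref{iso} and \eqref{block}. For $p=2$ this is a
Levitov-Lesovik formula \cite{LL}. Theorem \ref{thm-main} therefore frees every assertion of
\cite[Theorem 1.6]{JLP} from its spectral hypothesis, with one exception: the expression of $D_+$ by
steady state correlations.\footnote{In our normalization \eqref{gk}, this expression does not carry
the factor $1/2$ printed in the arXiv version of \cite{JLP}.} That expression holds under (G), and is
false in general by Theorem \ref{thm-pp} below.

\medskip\noindent
{\bf 2.} The uniformity in $\nu$ means that the limit of long waiting time $u$ can be exchanged with
the limit of long observation time $t$. For $\AN_{\nu,t}$ this is the exchange of limits behind the
strong principle of regular entropic fluctuations of \cite{BBJPP1}. Here it holds for all real
$\alpha$, and even when the NESS is not unique.

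\medskip\noindent
{\bf 3.} The key step, Proposition \ref{prop-trace}, applies to any self-adjoint $h_0$ and any trace
class coupling. It removes the absence of singular continuous spectrum, Assumption (H) of \cite{BJP},
from the Landauer-B\"uttiker formulas for the electronic black box model stated there. See the remark
at the end of Section \ref{sec-sing}.

\subsection{Examples}\label{sec-ex}

{\em Homogeneous chains.} If $J^{(1)}_x$, $J_x^{(2)}$ and $\lambda_x$ are constant, the chain is
reflectionless. Indeed, let $1_l$ be the projection on $x\le0$. It commutes with the shift up to
finite rank, so the projections
$w_\pm1_lw_\pm^*=\slim_{t\to\pm\infty}\e^{\ii th}1_l\e^{-\ii th}P_\ac$ commute with the shift and with
$h$. Unless $h=0$, the symbol of $h$ is a traceless $2\times2$ matrix with simple eigenvalues almost
everywhere. Hence the two projections commute with each other, which forces $T_n(E)=1$. Theorem
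\ref{thm-main}\,(4) thus applies for every anisotropy. For the Ising chain, the full counting
statistics was computed in the physics literature \cite{DVBD}.

\medskip\noindent
{\em Generic chains.} Consider the following two compact metrizable spaces of isotropic chains.
\begin{itemize}
\item[$\cX_1$:] $J_x=1$ and $\lambda\in[-a,a]^\zz$, with the product topology. Here $a>0$ is fixed.
\item[$\cX_2$:] $J_0=1$, and $j_{l/r}$ is the Jacobi matrix with positive off-diagonal entries whose
spectral measure for $\delta_{0/1}$ is $\frac12(1_{[-2,-1]}(E)\dd E+\mu_{l/r})$. Here $\mu_l,\mu_r$
range over the probability measures on $[1,2]$, with the weak topology.
\end{itemize}
Every chain in $\cX_2$ is conducting. A property is {\em generic} if it holds on a dense $G_\delta$.

\begin{theorem}\label{thm-gen}
Let $\beta_l\ne\beta_r$, and let $\epsilon(t)>0$ decrease to $0$ as $t\to\infty$. The following
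properties are generic in $\cX_1$ and in $\cX_2$.
\begin{enumerate}
\item The averages $L^{-1}\int_0^L\omega_u\,\dd u$ do not converge, and there are uncountably many
NESS.
\item $\limsup_{t\to\infty}|\omega(\Sigma^t)-\sig|/\epsilon(t)=\infty$. For given $p$ and
$\alpha\notin\{0,1\}$, the same holds for $e_{p,t}(\alpha)/t-e_{p,+}(\alpha)$.
\end{enumerate}
\end{theorem}

Thus no rate of convergence can be added to Theorems \ref{thm-lb} and \ref{thm-main}. Taking
$\epsilon(t)=t^{-1/2}$ shows that $\bar\phi$ cannot in general be replaced by $\sig$ in Corollary
\ref{cor}\,(2).

\medskip\noindent
{\em Resonant eigenvalues.} Condition (G) cannot be dropped from Theorem \ref{thm-gk}.

\begin{theorem}\label{thm-pp}
There is a conducting isotropic chain such that, for $\beta_l\ne\beta_r$ and any NESS $\omega_+$, the
left side of \eqref{gk} is unbounded, and the laws of $\sqrt t(\Sigma^t-\sig)$ in the state
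$\omega_+$ are not tight as $t\to\infty$.
\end{theorem}

\section{Proofs}\label{sec-proofs}

For a one-particle operator $a$ we write $a_t=\e^{\ii th}a\e^{-\ii th}$. The trace norm is
$\|\cdot\|_1$.

\subsection{The Jordan-Wigner transformation}

In this section and the next, $M$ is fixed and all one-particle operators are compressed to
$[-M,M]$. The material of this section is standard; see \cite{LSM,Kl}. The self-adjoint operators
\[
\gamma_{x,i}=\Big(\prod_{-M\le y<x}(-\sigma_y^{(3)})\Big)\sigma_x^{(i)},\qquad i=1,2,
\]
square to $1$ and anticommute pairwise. They satisfy
\[
\sigma_x^{(3)}=-\ii\gamma_{x,1}\gamma_{x,2},\qquad
\sigma_x^{(1)}\sigma_{x+1}^{(1)}=\ii\gamma_{x,2}\gamma_{x+1,1},\qquad
\sigma_x^{(2)}\sigma_{x+1}^{(2)}=-\ii\gamma_{x,1}\gamma_{x+1,2}.
\]
For an antisymmetric matrix $a$, indexed by the pairs $(x,i)$, let
$Q(a)=\frac14\sum_{n,n'}a_{nn'}\gamma_n\gamma_{n'}$. Then $Q(a)^*=Q(a^*)$ and
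$[Q(a),Q(b)]=Q([a,b])$. Moreover, $H=Q(h)$ and $H_{l/r}=Q(h_{l/r})$. With
\[
k=-\beta_lh_l-\beta_rh_r,
\]
it follows that
\[
\omega_u\propto\e^{Q(k_{-u})},\qquad \sigma=-Q(\ii[h,k]),\qquad t\Sigma^t=-Q(k_t-k).
\]

\begin{lemma}\label{lem-jw}
Let $a,b$ be self-adjoint and antisymmetric.
\begin{enumerate}
\item $\|Q(a)\|=\frac14\|a\|_1$ and $\tr\e^{Q(a)}=\det(1+\e^a)^{1/2}$.
\item The matrix $c=\log(\e^a\e^b\e^a)$ is self-adjoint and antisymmetric, and
$\e^{Q(a)}\e^{Q(b)}\e^{Q(a)}=\e^{Q(c)}$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (1) A real orthogonal change of basis preserves the anticommutation relations
and brings $a$ to the form $\bigoplus_n\epsilon_n\sigma^{(2)}$. Then
$Q(a)=\frac12\sum_n\epsilon_nS_n$, where the $S_n$ are $2M+1$ commuting self-adjoint involutions whose
non-trivial products are traceless. The eigenvalues of $Q(a)$ are therefore the numbers
$\frac12\sum_n\pm\epsilon_n$, each choice of signs occurring once. Both formulas follow.

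(2) The transpose of the positive matrix $\e^a\e^b\e^a$ is its inverse, so $c$ is antisymmetric. The
identity holds for small $a,b$ by the Baker-Campbell-Hausdorff formula, and both sides are
real-analytic in $(a,b)$. \qed

Differentiating the trace formula in (1) gives
\begin{equation}\label{twopoint}
\omega_u(Q(a))=\tfrac12\tr(\rho_{-u}a),\qquad \rho=(1+\e^{-k})^{-1}=f_l(h_l)\oplus f_r(h_r).
\end{equation}

\subsection{Basic formulas}

To each functional we attach a function $K(x,y,z)=(B^*\e^WB)^q$ of three bounded self-adjoint
operators, according to the following table.
\[
\begin{array}{l|ccc}
 &B&W&q\\ \hline
e_{p,t}(\alpha),\ p<\infty&\e^{(1-\alpha)y/p}&2\alpha x/p&p/2\\
e_{\infty,t}(\alpha)&1&\alpha x+(1-\alpha)y&1\\
\GC_{\omega_u,t}(\alpha)&\e^{z/2}&\alpha(x-y)&1\\
\AN_{\omega_u,t}(\alpha)&\e^{-\alpha y/2}\e^{z/2}&\alpha x&1
\end{array}
\]
By Lemma \ref{lem-jw}, each of the four functionals equals
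\begin{equation}\label{det}
\frac12\log\frac{\det(1+K(k_t,k,k_{-u}))}{\det(1+K(k,k,k_{-u}))}.
\end{equation}

Let $G$ be a rule which assigns an operator $G(x,y,z)$ to each triple of bounded self-adjoint
operators on a Hilbert space. We call $G$ {\em admissible} if, for every $R$, it is a norm limit of
non-commutative polynomials, uniformly over all Hilbert spaces and all triples of norm at most $R$.
Admissible functions respect unitary conjugation, direct sums and direct integrals. They are strongly
continuous on bounded sets.

\begin{lemma}\label{lem-adm}
For each $K$ in the table there is an admissible $G$ such that, for all self-adjoint matrices $x,y,z$,
\[
\log\frac{\det(1+K(x,y,z))}{\det(1+K(y,y,z))}=\tr\big(G(x,y,z)(x-y)\big).
\]
\end{lemma}

\noindent{\bf Proof.} In each case $B$ is invertible and independent of $x$, and $W=c_1x+c_2y$ with
real constants $c_1,c_2$. Let $W_\theta$ be $W$ with $x$ replaced by $y+\theta(x-y)$. Put
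$L_\theta=B^*\e^{W_\theta}B$ and $f(\lambda)=\log(1+\lambda^q)$. The left side equals
\[
\tr f(L_1)-\tr f(L_0)=\int_0^1\tr\big(f'(L_\theta)\,\partial_\theta L_\theta\big)\,\dd\theta .
\]
By Duhamel's formula and cyclicity of the trace, the identity holds with
\[
G=c_1\int_0^1\!\!\int_0^1\e^{(1-\theta')W_\theta}Bf'(L_\theta)B^*\e^{\theta'W_\theta}\,\dd\theta'\,\dd\theta .
\]
This expression makes sense on any Hilbert space. For triples of norm at most $R$, the spectrum of
$L_\theta$ stays in a fixed compact subset of $]0,\infty[$. Approximating $f'$ on this set, and the
exponentials, by polynomials shows that $G$ is admissible. \qed

\subsection{Thermodynamic limit}

{\bf Proof of Proposition \ref{prop-td}.} Extend the finite volume matrices by zero to $\fh$. The
finite volume versions of $h$ and $k$ are uniformly bounded and converge strongly as $M\to\infty$.
The finite rank operator $c=\ii[h,k]=\ii[v,k]$ does not depend on $M$. Hence
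$k_t-k=\int_0^tc_u\,\dd u$ converges in trace norm. By Lemma \ref{lem-adm}, \eqref{det} converges to
\begin{equation}\label{basic}
\tfrac12\tr\big(G(k_t,k,k_{-u})(k_t-k)\big).
\end{equation}
In particular, the Laplace transforms \eqref{fcs} have finite limits on all of $\rr$. The continuity
theorem for Laplace transforms gives the statement about $\PP_t$.

The products $\gamma_n\gamma_{n'}\in\cO$ do not depend on $M$. By Lemma \ref{lem-jw}\,(1), $Q$
extends to a bounded linear map from the antisymmetric trace class operators on $\fh$ to $\cO$. In
finite volume $U_t(\alpha)=\e^{\alpha Q(k_t)}\e^{-\alpha Q(k)}$ solves
\[
\partial_\alpha U_t(\alpha)=U_t(\alpha)\,Q\big(\e^{\alpha k}(k_t-k)\e^{-\alpha k}\big),\qquad U_t(0)=1 .
\]
The coefficient converges in norm, and is bounded uniformly in $M$ for bounded $\alpha$. So the
solution converges to the solution of the limiting equation, which is invertible. \qed

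It follows that \eqref{twopoint} holds in infinite volume, and that all four infinite volume
functionals are given by \eqref{basic}.

\subsection{The singular subspace and a trace formula}\label{sec-sing}

In this section $h_0$ is any self-adjoint operator on a separable Hilbert space, $v$ is self-adjoint
and trace class, and $h=h_0+v$. The notation $P_\ac$, $P_\sing$, $w_\pm$, $s$ is that of Section
\ref{sec-scat}. If $b$ is a bounded operator commuting with $h_0$, then
\[
c=\ii[h,b]=\ii[v,b]\ \text{ is trace class},\qquad b_t-b=\int_0^tc_u\,\dd u .
\]
We denote by $b(E)$ the fibers of $b$ on $\fh_\ac(h_0)$, and write $\tilde b=s^*bs$.

\begin{lemma}\label{lem-sing}
The operator $P_\sing c$ is a trace norm limit of commutators $\ii[h,Y]$ with $Y$ of finite rank.
Moreover,
\[
\lim_{t\to\infty}\frac1t\|P_\sing(b_t-b)\|_1=0 .
\]
\end{lemma}

\noindent{\bf Proof.} Let $\epsilon>0$. Choose $c'=\sum_{n=1}^N|\varphi_n\rangle\langle\psi_n|$ with
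$P_\sing\varphi_n=\varphi_n$ and $\|P_\sing c-c'\|_1<\epsilon$. The spectral measures of the
$\varphi_n$ are singular. Hence there is a compact set $Z$ of Lebesgue measure zero such that
\[
\sum_n\|1_{\rr\setminus Z}(h)\varphi_n\|\,\|\psi_n\|<\epsilon .
\]
Cover $Z$ by finitely many disjoint intervals $I_i$ of total length less than $\epsilon/N$. Let $R_i$
be the orthogonal projection on the span of the vectors $1_{I_i}(h)\varphi_n$, $1\le n\le N$. The $R_i$
are mutually orthogonal, so $R=\sum_iR_i$ is a finite rank projection, and $R\le P_\sing$. If $E_i$
is the midpoint of $I_i$, then
\[
\|[h,R]\|_1\le\sum_i2\|(h-E_i)R_i\|_1\le\sum_iN|I_i|<\epsilon .
\]
The range of $R$ contains $1_{\cup I_i}(h)\varphi_n$, so
$\|(1-R)\varphi_n\|\le\|1_{\rr\setminus Z}(h)\varphi_n\|$. Therefore
$\|(1-R)P_\sing c\|_1<2\epsilon$. Since $\ii[h,Rb]=\ii[h,R]b+Rc$, we obtain
\[
\big\|P_\sing c-\ii[h,Rb]\big\|_1\le(2+\|b\|)\epsilon .
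\]
This is the first claim. Evolving and integrating over $[0,t]$ gives
\[
\|P_\sing(b_t-b)\|_1\le2\|Rb\|_1+(2+\|b\|)\epsilon t .
\]
As $R$ does not depend on $t$, the second claim follows. \qed

The next lemma is a form of the stationary Landauer-B\"uttiker identity of \cite{AJPP,N,CNWZ}. We
include a short proof.

\begin{lemma}\label{lem-stat}
One has $\int\|\tilde b(E)-b(E)\|_1\dd E\le2\pi\|c\|_1$. For every bounded operator $g$ on
$\fh_\ac(h_0)$ commuting with $h_0$,
\[
\tr(w_-gw_-^*c)=\int\tr\big(g(E)(\tilde b(E)-b(E))\big)\frac{\dd E}{2\pi}.
\]
\end{lemma}

\noindent{\bf Proof.} Write $w_-^*cw_-=\sum_n|\varphi_n\rangle\langle\psi_n|$ with
$\sum_n\|\varphi_n\|\|\psi_n\|\le\|c\|_1$, and put
$\hat c(E)=\sum_n|\varphi_n(E)\rangle\langle\psi_n(E)|$. Then $\int\|\hat c(E)\|_1\dd E\le\|c\|_1$ and
$\tr(w_-gw_-^*c)=\int\tr(g(E)\hat c(E))\,\dd E$. It remains to identify $\hat c(E)$. Since $b$
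commutes with $h_0$,
\begin{equation}\label{slim}
\slim_{t\to-\infty}b_tP_\ac=w_-bw_-^*,\qquad
\slim_{t\to+\infty}b_tP_\ac=w_+bw_+^*=w_-\tilde bw_-^* .
\end{equation}
Let $f,f'\in\fh_\ac(h_0)$ have essentially bounded fiber norms. By \eqref{slim}, the intertwining
property and Plancherel's theorem,
\begin{align*}
\langle f,(\tilde b-b)f'\rangle&=\lim_{t\to\infty}\langle w_-f,(b_t-b_{-t})w_-f'\rangle\\
&=\sum_n\int_\rr\langle\e^{-\ii uh_0}f,\varphi_n\rangle\langle\psi_n,\e^{-\ii uh_0}f'\rangle\,\dd u
=2\pi\int\langle f(E),\hat c(E)f'(E)\rangle\,\dd E .
\end{align*}
The sum and the integral converge absolutely by the Cauchy-Schwarz inequality. Hence
$2\pi\hat c(E)=\tilde b(E)-b(E)$ for almost every $E$. \qed

\begin{proposition}\label{prop-trace}
Let $k=k^*$ and $b$ be bounded operators commuting with $h_0$, and let $G$ be admissible. Then,
uniformly in $u\ge0$,
\[
\lim_{t\to\infty}\frac1t\tr\big(G(k_t,k,k_{-u})(b_t-b)\big)
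=\int\tr\Big(G\big(\tilde k(E),k(E),k(E)\big)\big(\tilde b(E)-b(E)\big)\Big)\frac{\dd E}{2\pi}.
\]
\end{proposition}

\noindent{\bf Proof.} It suffices to prove convergence when $u=u(t)\ge0$ is an arbitrary function of
$t$. The norm of $G(k_t,k,k_{-u})$ is bounded uniformly in $t$ and $u$. By Lemma \ref{lem-sing} we may
therefore replace $b_t-b$ by $P_\ac(b_t-b)=t\int_0^1P_\ac c_{\theta t}\,\dd\theta$. After conjugation
with $\e^{-\ii\theta th}$ the expression becomes
\begin{equation}\label{rescaled}
\int_0^1\tr\big(G(k_{(1-\theta)t},k_{-\theta t},k_{-u-\theta t})P_\ac c\big)\,\dd\theta .
\end{equation}
For $0<\theta<1$, the first of the three times tends to $+\infty$ and the other two tend to $-\infty$.
The limits in \eqref{slim} have range in $\fh_\ac(h)$. Induction on the degree thus gives
\[
\slim_{t\to\infty}G(k_{(1-\theta)t},k_{-\theta t},k_{-u-\theta t})P_\ac=w_-G(\tilde k,k,k)w_-^*
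\]
for monomials $G$, and uniform approximation extends this to admissible $G$. As $c$ is trace class,
dominated convergence shows that \eqref{rescaled} tends to $\tr(w_-G(\tilde k,k,k)w_-^*c)$. Now apply
Lemma \ref{lem-stat}. \qed

\noindent{\bf Remark.} Take $G(x,y,z)=y$ and let $k$ be a density commuting with $h_0$. Proposition
\ref{prop-trace} is then the Landauer-B\"uttiker formula for the time averaged current of the charge
$b$. For the energy of an unbounded reservoir, as in \cite{BJP}, apply it to $b=h_l1_{[-n,n]}(h_l)$
and let $n\to\infty$. This is legitimate because the commutators $[v,b]$ converge in trace norm in
that setting, and both sides are bounded by $\|k\|\,\|[v,b]\|_1$, uniformly in $t$.

\subsection{Main results}

We return to the chain. Fix $E$, let $P$ be the projection on $\fh_l(E)$, and put
$\tilde P=s(E)^*Ps(E)$. On the finite dimensional part of the fiber described in Section
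\ref{sec-scat} these projections have equal rank, and elsewhere they coincide. We use the normal form
of two projections \cite{Ha}. The fiber is an orthogonal sum of subspaces invariant under $P$ and
$\tilde P$: one on which $P=\tilde P$, and some planes on which $P$ and $\tilde P$ are distinct and of
rank one. The numbers $T=1-\tr(P\tilde P)$ attached to these planes are the non-zero eigenvalues of
$P(1-\tilde P)P$, that is, the $T_n(E)$.

On such a plane, $S=2P-1$ and $\tilde S=2\tilde P-1$ are traceless involutions, and
\begin{equation}\label{plane}
k(E)=-m+dS,\qquad\tilde k(E)=-m+d\tilde S,\qquad S\tilde S+\tilde SS=2(1-2T).
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{thm-lb}.}
(1) For self-adjoint $A\in\cO$ and $\nu\in\fS$,
\begin{equation}\label{hull}
\inf_{u\ge0}\omega_u(A)\le\nu(A)\le\sup_{u\ge0}\omega_u(A).
\end{equation}
It is thus enough to consider $\nu=\omega_u$. By \eqref{twopoint}, the average flux out of the left
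half is $-\frac1{2t}\tr(\rho_{-u}((h_l)_t-h_l))$. Apply Proposition \ref{prop-trace} with $b=h_l$ and
$G=(1+\e^{-z})^{-1}$. On each plane $\rho(E)=f_lP+f_r(1-P)$ and $\tilde b(E)-b(E)=E(\tilde P-P)$. The
trace of their product is $-ET(f_l-f_r)$, which gives the claim. For $b=h_r$ the sign is reversed.

(2) Let $c=\ii[h,k]$, so that $\omega_u(\sigma)=-\frac12\tr(\rho_{-u}c)$. Split
\[
c=P_\ac c+P_{\rm sc}c+P_\pp c(1-P_\pp)+P_\pp cP_\pp .
\]
By \eqref{slim}, Lemma \ref{lem-stat} and the computation in (1), the contribution of the first term
tends to $\sig$ as $u\to\infty$.

Call a bounded function {\em null} if the Ces\`aro means of its modulus tend to $0$. Uniform limits of
null functions are null. By Wiener's theorem, $\langle\psi,\e^{\ii uh}\varphi\rangle$ is null if
$P_\pp\varphi=0$.

By Lemma \ref{lem-sing}, $P_{\rm sc}c$ is a trace norm limit of operators $\ii[h,Y]$ with
$Y=P_{\rm sc}Y$ of finite rank. The function
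\[
\tr(\rho_{-u}[h,Y])=-\tr\big(\e^{-\ii uh}[v,\rho]\,\e^{\ii uh}Y\big)
\]
is null, since $[v,\rho]$ has finite rank. The third term is a trace norm limit of finite sums of
operators $|\varphi\rangle\langle\psi|$ with $\varphi$ an eigenvector and $P_\pp\psi=0$. For these,
$|\langle\psi,\rho_{-u}\varphi\rangle|=|\langle\rho\varphi,\e^{\ii uh}\psi\rangle|$ is null.

Finally, put $\Pi(u)=-\frac12\tr(\rho_{-u}P_\pp cP_\pp)$. Replacing $P_\pp$ by projections on finitely
many eigenvectors approximates $\Pi$ uniformly by trigonometric polynomials. They have no constant
term, because $\langle\varphi,c\varphi'\rangle=0$ when $\varphi,\varphi'$ belong to the same
eigenvalue. \qed

\noindent{\bf Proof of Theorem \ref{thm-main}.}
(1) By \eqref{hull} we may again take $\nu=\omega_u$. Apply Proposition \ref{prop-trace}, with $b=k$,
to \eqref{basic}. Only the planes contribute to the trace over the fiber, and on each of them we use
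Lemma \ref{lem-adm}. Each functional, divided by $t$, thus converges uniformly in $u$ to
\[
\int\log\frac{\det(1+K(\tilde k,k,k))}{\det(1+\e^k)}\,\dd\fm,
\]
where $k$ and $\tilde k$ now stand for the $2\times2$ matrices \eqref{plane}. In all four cases
$K=K(\tilde k,k,k)$ has determinant $\e^{-2m}$. Therefore
\begin{equation}\label{block}
\frac{\det(1+K)}{\det(1+\e^k)}=\frac{\cosh m+\frac12\tr(\e^mK)}{\cosh m+\cosh d}.
\end{equation}

For $p<\infty$ we have $\e^mK=(A^*A)^{p/2}$ with
$A=A(\alpha)=\e^{\alpha d\tilde S/p}\e^{(1-\alpha)dS/p}$. Here $\det A=1$, and by \eqref{plane},
\begin{align*}
\tfrac12\tr A^*A&=\cosh\tfrac{2\alpha d}p\cosh\tfrac{2(1-\alpha)d}p
+(1-2T)\sinh\tfrac{2\alpha d}p\sinh\tfrac{2(1-\alpha)d}p\\
&=(1-T)\chi_p(d)+T\chi_p((1-2\alpha)d).
\end{align*}
So $A^*A$ has eigenvalues $\e^{\pm2d_p(\alpha)/p}$, and $\frac12\tr(\e^mK)=C_p(\alpha)$. For $p=\infty$
the same conclusion follows from $(\alpha\tilde S+(1-\alpha)S)^2=1-T+T(1-2\alpha)^2$. For $\AN$, the
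matrix $K$ is the same as for $p=2$. For $\GC$ we use $(\tilde S-S)^2=4T$ and
$\frac12\tr(S(\tilde S-S))=-2T$ to get
\[
\tfrac12\tr(\e^mK)=\tfrac12\tr\big(\e^{dS}\e^{\alpha d(\tilde S-S)}\big)=C(\alpha).
\]
If $\sig=0$, then $\fm=0$ or $d\equiv0$, and the limits vanish. The converse follows from (2).

(2), (3) The $2\times2$ matrices $B^*\e^WB$ are positive definite for real $\alpha$ and extend to
entire functions of $\alpha$. They can be chosen to depend continuously on $(E,T)$, which ranges over
a compact subset of $\rr\times[0,1]$. Near any real point the integrands therefore have uniformly
bounded analytic extensions to a common complex disc. This gives real-analyticity and justifies
differentiation under the integral. We have $C_p(0)=C(0)=\cosh d$, and
\[
C_p'(0)=C'(0)=-2Td\sinh d,\qquad C_2''(0)=C''(0)=4Td^2\cosh d .
\]
Together with $f_l-f_r=\sinh d/(\cosh m+\cosh d)$, this yields the identities at $\alpha=0$. The
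symmetry is evident from \eqref{dp}. So is the continuity in $p$, since $p^2(\chi_p-1)/2\to\chi_\infty$
locally uniformly as $p\to\infty$, and $d_p(\alpha)\le|d|\max(1,|1-2\alpha|)$.

The function $\cosh m+C(\alpha)$ is a combination of $1$ and $\e^{\pm2\alpha d\sqrt T}$ with positive
coefficients, and $d\ne0$ holds $\fm$-a.e. Hence $e_+''>0$. Next,
$d_p(\alpha)=p\log\|A(\alpha)\|$, and for complex $\alpha$ this norm depends only on the real part of
$\alpha$. By the three lines theorem $d_p$ is convex. Since $\log(\cosh m+\cosh x)$ is convex and
increasing in $x\ge0$, the function $e_{p,+}$ is convex. It is not affine, as it vanishes at $0$ and
$1$ while $e_{p,+}'(0)<0$. Being analytic, it is strictly convex.

(4) For $T=1$ one has $C_p(\alpha)=C(\alpha)=\cosh((1-2\alpha)d)$.

(5) The set where $0<T<1$ and $d\ne0$ has positive $\fm$-measure. On this set,
\[
C(1)-\cosh d=\cosh d\,\sinh(2|d|\sqrt T)\left(\tanh(|d|\sqrt T)-\sqrt T\tanh|d|\right)>0
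\]
by strict concavity of $\tanh$ on $[0,\infty[$. Hence $e_+(1)>0$. For $p<p'\le\infty$ the ratio
$\chi_p'/\chi_{p'}'$ is strictly increasing on $]0,\infty[$, so $\chi_p$ is a strictly convex function
of $\chi_{p'}$. If $\alpha\notin\{0,1\}$, then $|(1-2\alpha)d|\ne|d|$. Jensen's inequality in
\eqref{dp} then gives $d_p(\alpha)>d_{p'}(\alpha)$ on the same set. \qed

\noindent{\bf Proof of Corollary \ref{cor}.}
The limits in Theorem \ref{thm-main} are finite and differentiable on $\rr$, so (1) is the
G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ}.

For (2) we use the argument of Bryc \cite{Br}. Let $\Psi$ be $e_{2,t}$ or $\GC_{\omega_u,t}$. In finite
volume, \eqref{det} reads $\Psi(\alpha)=\frac12\log\det(1+Z)$, with
\[
Z=\rho(\e^{-\alpha k}\e^{\alpha k_t}-1)\qquad\text{or}\qquad Z=\rho_{-u}(\e^{\alpha(k_t-k)}-1).
\]
Recall that $\|k_t-k\|\le2\|k\|$ and $\|k_t-k\|_1\le t\|[v,k]\|_1$. On a complex disc around $0$ that
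does not depend on $M,t,u$, we thus have $\|Z\|\le\frac12$ and $\|Z\|_1\le{\rm const}\cdot t$. Since
$|\tr\log(1+Z)|\le2\|Z\|_1$, the functions $\Psi/t$ are analytic and uniformly bounded on this disc.
By Vitali's theorem this remains true in infinite volume. A second application of Vitali's theorem,
with Theorem \ref{thm-main}, shows that $\Psi''(0)/t\to D_+$ uniformly in $u$. This is the claim about
the variance. By Taylor's formula, the logarithm of the characteristic function is
$-\zeta^2\Psi''(0)/2t+O(t^{-1/2})$, uniformly in $u$. \qed

\noindent{\bf Proof of Theorem \ref{thm-gk}.}
As $\cO$ is separable, $\omega_+=\lim_nL_n^{-1}\int_0^{L_n}\omega_u\,\dd u$ for some $L_n\to\infty$.
Put $Y_t(u)=t(\omega_u(\Sigma^t)-\sig)$. By Theorem \ref{thm-lb}\,(2), $Y_t-X_t$ is null for each $t$.
Hence the Ces\`aro mean of $Y_t^2$ is $\cV(t)$. By Corollary \ref{cor}\,(2), uniformly in $u$,
\begin{align*}
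t\,\omega_u\big((\Sigma^t-\sig)^2\big)&=D_++Y_t(u)^2/t+o(1),\\
\omega_u\big(\e^{\ii\zeta\sqrt t(\Sigma^t-\sig)}\big)&=\e^{\ii\zeta Y_t(u)/\sqrt t}\,\e^{-D_+\zeta^2/2}+o(1).
\end{align*}
Averaging the first line over $u$ gives \eqref{gk}. Averaging the second shows that the characteristic
function in the state $\omega_+$ is within $|\zeta|(\cV(t)/t)^{1/2}+o(1)$ of $\e^{-D_+\zeta^2/2}$.

It remains to bound $\cV(t)$ under (G). We have
\[
X_t(u)=-\tfrac12\tr\big(\rho_{-u}P_\pp(k_t-k)P_\pp\big).
\]
Let $\varphi_n$ be an orthonormal basis of eigenvectors in the range of $P_\pp$, with eigenvalues
$E_n$. The function $X_t$ has mean zero, and its Fourier-Bohr coefficient at $\Omega\ne0$ is
\begin{equation}\label{bohr}
-\frac12\sum_{E_{n'}-E_n=\Omega}\langle\varphi_n,\rho\varphi_{n'}\rangle
\langle\varphi_{n'},(k_t-k)\varphi_n\rangle .
\end{equation}
The sum has at most $N$ terms. Parseval's identity, the Cauchy-Schwarz inequality and Lemma
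\ref{lem-sing} yield
\[
\cV(t)\le\frac N4\sum_{n,n'}|\langle\varphi_{n'},(k_t-k)\varphi_n\rangle|^2
\le\frac N2\|k\|\,\|P_\sing(k_t-k)\|_1=o(t),
\]
as required. \qed

\subsection{Counterexamples}

From now on the chain is isotropic, and time evolution and spectral projections refer to $j$. Put
$\kappa=-\beta_lj_l-\beta_rj_r$ and $\varrho=f_l(j_l)\oplus f_r(j_r)$. On the two eigenspaces of
$1\otimes\sigma^{(2)}$, the triple $(h,k,\rho)$ acts as $(j,\kappa,\varrho)$ and as
$(-j,-\kappa,1-\varrho)$. All these matrices are real and symmetric. Transposing the contribution of
the second eigenspace, we obtain from \eqref{twopoint}, for real $\psi\in\ell^2(\zz)$,
\begin{equation}\label{iso2}
\omega_u\big(Q(|\psi\rangle\langle\psi|\otimes\sigma^{(2)})\big)
=\langle\psi,\varrho_{-u}\psi\rangle-\tfrac12\|\psi\|^2,
\end{equation}
and in the same way
\begin{equation}\label{iso3}
X_t(u)=-\tr\big(\varrho_{-u}P_\pp(\kappa_t-\kappa)P_\pp\big).
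\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{thm-gen}.}
We use Baire category arguments in the spirit of \cite{Si1}. On both spaces the coefficients are
uniformly bounded, and each is a continuous function of the chain. For $\cX_2$ this holds because
the Jacobi coefficients of a measure with infinite support are continuous functions of its moments.
Hence $j$, $j_l$ and $j_r$ are strongly continuous functions of the chain.

(1) Let $I=\,]|2-a|,2+a[$ for $\cX_1$ and $I=\,]1,2[$ for $\cX_2$. Let ${\cal D}_l$ be the set of chains
with two properties: $G_l$ extends continuously from the upper half-plane to $I$, with positive
imaginary part there; and $j_r$ has no absolutely continuous spectrum in $I$. Define ${\cal D}_r$ by
exchanging $l$ and $r$.

Both sets are dense. In $\cX_1$, the set ${\cal D}_l$ contains every field that equals $a$ near
$-\infty$ and $-a$ near $+\infty$, by the continued fraction expansion of $G_l$. In $\cX_2$, it contains
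every chain for which $\mu_l$ has a smooth positive density and $\mu_r$ has finite support.

In the identity
\[
-\langle\delta_0,(j-z)^{-1}\delta_0\rangle^{-1}=-G_l(z)^{-1}+J_0^2G_r(z),\qquad\im z>0,
\]
both terms on the right have positive imaginary part. For a chain in ${\cal D}_l\cup{\cal D}_r$, one of
these imaginary parts is bounded away from zero near each compact subset of $I$. So
$\langle\delta_0,(j-z)^{-1}\delta_0\rangle$ is bounded there, and its boundary values have positive
imaginary part a.e. The spectral measure of $j$ for $\delta_0$ is therefore equivalent to Lebesgue
measure on $I$.

Fix a real continuous function $g\ne0$ with compact support in $I$, and put
\[
\psi=g(j)\delta_0,\qquad F_{l/r}=\langle\psi,f_{l/r}(j)\psi\rangle,\qquad
F(L)=\frac1L\int_0^L\langle\psi,\varrho_{-u}\psi\rangle\,\dd u .
\]
These are continuous functions of the chain. On ${\cal D}_l$, the vector $\psi$ is non-zero and
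absolutely continuous. With $w_-$ the wave operator of $(j,j_l\oplus j_r)$, the vector $w_-^*\psi$ is
supported on $x\le0$, since $j_r$ has no absolutely continuous spectrum in $I$. By \eqref{slim},
\[
\lim_{u\to\infty}\varrho_{-u}\psi=w_-\varrho w_-^*\psi=f_l(j)\psi .
\]
Thus $F(L)\to F_l$ on ${\cal D}_l$, and likewise $F(L)\to F_r$ on ${\cal D}_r$. Consequently the sets
\[
\{\psi\ne0\},\qquad\bigcup_{L>n}\{|F(L)-F_l|<1/n\},\qquad\bigcup_{L>n}\{|F(L)-F_r|<1/n\}
\]
are open and dense for every $n\ge1$.

On the intersection of all these sets, $F_l$ and $F_r$ are limit points of $F(L)$ as $L\to\infty$. They
are distinct, because $f_l-f_r$ has a strict sign on $I\subset\,]0,\infty[$. By continuity in $L$, every
number between them is a limit point. By \eqref{iso2} and weak$^*$ compactness, each of these numbers
comes from a NESS, and different numbers come from different NESS.

(2) Let $\Theta_t$ be $\omega(\Sigma^t)$ or $e_{p,t}(\alpha)/t$. By \eqref{twopoint} and \eqref{basic},
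it is a continuous function of the chain. By Theorems \ref{thm-lb} and \ref{thm-main}, it converges
pointwise to a function $\Theta$ of the form \eqref{iso}. The integrand is continuous in $(E,T)$ and
has a fixed strict sign for $ET\ne0$.

We claim that $\Theta$ is not continuous on any non-empty open set. In $\cX_1$ it is non-zero on the
dense set of finitely supported fields. It vanishes on another dense set, by Remling's theorem
\cite[Theorem 1.1]{Re}: a half-line discrete Schr\"odinger operator has no absolutely continuous
spectrum if its potential takes finitely many values and is not eventually periodic. In $\cX_2$ the
contribution of $]-2,-1[$ to \eqref{iso} is continuous, by dominated convergence. The contribution of
$[1,2]$ vanishes if $\mu_{l/r}$ have finite support, and is non-zero if they have positive densities.
Both cases are dense. This proves the claim.

The sets
\[
Z_n=\{|\Theta_t-\Theta_{t'}|\le n\epsilon(t)\text{ for all }t'\ge t\ge n\}
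\]
are closed, and $\Theta_t\to\Theta$ uniformly on each of them. By the claim, they have empty interior.
Every chain with $|\Theta_t-\Theta|=O(\epsilon(t))$ lies in some $Z_n$, so such chains form a meager
set. \qed

\noindent{\bf Proof of Theorem \ref{thm-pp}.}
We build a reflection symmetric chain in which many pairs of eigenvalues have exactly the same
splitting. The tool is Krein's spectral shift function for rank one perturbations; see \cite{Si2}.

{\em The chain.} Let $q_1=10$ and $q_{n+1}=q_n^7$. Generation $n$ consists of the intervals
\[
[1+iq_n^{-5},\,1+iq_n^{-5}+q_n^{-6}],\qquad i=1,\dots,q_n^4 .
\]
Let $\xi$ be $1$ on all these intervals, $\frac12$ on $[-2,-1]$, and $0$ elsewhere. We use two facts:
\begin{itemize}
\item[(a)] the generations after the $n$-th lie in $[1,1+2q_n^{-7}]$;
\item[(b)] each interval of generation $n$ is at distance at least $q_n^{-5}/2$ from the rest of the
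support of $\xi$.
\end{itemize}
Put $2J_0=\int\xi(E)\,\dd E$. Since $0\le\xi\le1$, the function
\[
F(z)=\exp\int\frac{\xi(E)}{E-z}\,\dd E
\]
maps the upper half-plane to itself, and $F(z)=1-2J_0/z+O(z^{-2})$ at infinity. Hence
$F(z)=1+2J_0\int(E-z)^{-1}\dd\mu(E)$ for a compactly supported probability measure $\mu$. It has a
positive density on $]-2,-1[$.

Let $j_-$ be the Jacobi matrix on $x\ge1$ with spectral measure $\mu$ for $\delta_1$. Set
$j_r=j_-+J_0|\delta_1\rangle\langle\delta_1|$ and $j_+=j_-+2J_0|\delta_1\rangle\langle\delta_1|$, and let
$j_l$ be the image of $j_r$ under $x\mapsto1-x$. Together with $J_0$, this defines an isotropic chain.
It is conducting, as $\cE$ contains $]-2,-1[$ up to a null set. On functions that are even, respectively
odd, under $x\mapsto1-x$, the operator $j$ acts as $j_+$, respectively $j_-$. The resolvent identity
gives
\begin{equation}\label{krein}
1\pm2J_0\langle\delta_1,(j_\mp-z)^{-1}\delta_1\rangle=F(z)^{\pm1}.
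\end{equation}

{\em Eigenvalues and eigenvectors.} Near an interval $[a,b]$ of generation $n$,
\[
F(z)=\frac{b-z}{a-z}\,F_0(z),\qquad F_0(z)=\exp\int_{\rr\setminus[a,b]}\frac{\xi(E)}{E-z}\,\dd E,
\]
with $F_0$ analytic, and positive on $[a,b]$. So $a$ is an eigenvalue of $j_-$ and $b$ is an eigenvalue
of $j_+$. Apart from these endpoints, and possibly the point $1$, \eqref{krein} shows that $j$ has no
eigenvalues. All eigenvalues of $j$ are simple. By (a) and (b), two of them differ by
$\Omega_n=q_n^{-6}$ only if they are the endpoints of an interval of generation $n$.

Let $\varphi_a$, $\varphi_b$ be the normalized real eigenvectors of $j_-$, $j_+$ that are positive at
$x=1$. The residues in \eqref{krein} give
\begin{equation}\label{weights}
2J_0\varphi_a(1)^2=(b-a)F_0(a),\qquad2J_0\varphi_b(1)^2=(b-a)/F_0(b).
\end{equation}
Moreover,
$(b-a)\langle\varphi_a,\varphi_b\rangle=\langle\varphi_a,(j_+-j_-)\varphi_b\rangle=2J_0\varphi_a(1)\varphi_b(1)$.
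Hence $\langle\varphi_a,\varphi_b\rangle=(F_0(a)/F_0(b))^{1/2}$. By (b),
\[
0\le\log\frac{F_0(b)}{F_0(a)}=\int_{\rr\setminus[a,b]}\frac{(b-a)\,\xi(E)}{(E-a)(E-b)}\,\dd E\le\frac4{q_n}.
\]
Also by (b), generation $n'$ contributes $O(q_{n'}^{-1}\log q_{n'})$ to $|\log F_0(a)|$. Thus $F_0(a)$
and $F_0(b)$ are bounded above and below uniformly over all intervals. By \eqref{weights},
\begin{equation}\label{small}
\varphi_a(1)^2+\varphi_b(1)^2=O(q_n^{-6}).
\end{equation}
As $n\to\infty$, uniformly within generation $n$, we conclude that $\|\varphi_a-\varphi_b\|\to0$ and
$(j_r-a)\varphi_a=J_0\varphi_a(1)\delta_1\to0$, while $a\to1$. Therefore
$\langle\varphi_a,g(j_r)\varphi_b\rangle\to g(1)$ for every continuous $g$.

Let $\psi_a$ be the odd extension of $\varphi_a/\sqrt2$ and $\psi_b$ the even extension of
$\varphi_b/\sqrt2$. These are normalized eigenvectors of $j$, and
\[
\langle\psi_a,\varrho\psi_b\rangle\langle\psi_b,\kappa\psi_a\rangle
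=\frac{\beta_r-\beta_l}4\,\langle\varphi_a,(f_l-f_r)(j_r)\varphi_b\rangle\langle\varphi_b,j_r\varphi_a\rangle
\longrightarrow\frac{\beta_r-\beta_l}4\,(f_l(1)-f_r(1))>0 .
\]

{\em The variance.} Take $t_n=\pi/\Omega_n=\pi q_n^6$. As in \eqref{bohr}, it follows from \eqref{iso3}
that the Fourier-Bohr coefficient of $X_{t_n}$ at $\Omega_n$ is
\[
2\sum_{[a,b]\text{ in generation }n}\langle\psi_a,\varrho\psi_b\rangle\langle\psi_b,\kappa\psi_a\rangle .
\]
By Bessel's inequality, $\cV(t_n)\ge c_0q_n^8$ for some $c_0>0$ and all large $n$. Hence
$\cV(t_n)/t_n\to\infty$, and the left side of \eqref{gk} is unbounded.

{\em Tightness.} Let $P_n$ be the spectral projection of $j$ on the endpoints of the intervals of
generations after the $n$-th. Then $P_\pp-P_n$ has rank $O(q_n^4)$. By \eqref{small},
$\|P_n\delta_x\|^2=O(q_{n+1}^{-2})$ for $x=0,1$. The same holds for $x=-1,2$, since $P_n$ commutes with
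$j$. The commutator $[j,\kappa]$ is supported on these four sites, so \eqref{iso3} gives
\[
\sup_u|X_{t_n}(u)|\le O(q_n^4)+t_n\|P_n[j,\kappa]P_n\|_1=O(q_n^4).
\]
Combine this with $\cV(t_n)\ge c_0q_n^8$, and recall that $Y_{t_n}-X_{t_n}$ is null. We find $c_1>0$
such that, for all large $n$, the set of $u\ge0$ with $|Y_{t_n}(u)|\ge3c_1q_n\sqrt{t_n}$ has lower
density at least $c_1$. For such $u$ and large $n$, Corollary \ref{cor}\,(2) and Chebyshev's inequality
show that $\sqrt{t_n}\,|\Sigma^{t_n}-\sig|\ge2c_1q_n$ with probability at least $\frac12$ in the state
$\omega_u$. Averaging a continuous cutoff function over $u$, we conclude that
$\sqrt{t_n}\,|\Sigma^{t_n}-\sig|\ge c_1q_n$ with probability at least $c_1/2$ in the state $\omega_+$.
\qed

\end{document}
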